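\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{times}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\LF}{\mathrm{L}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Frob}{\operatorname{Frob}}

\begin{document}

\title[L-functions of the Birch--Bombieri Sums]{L-functions of the Birch--Bombieri Sums: A Short Proof of the Chen--Lin Theorem}
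\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11T23, 11S40, 11L05}
\keywords{Exponential sums, L-function, Kloosterman sums, Newton polygon, Slopes, Weights}

\begin{abstract}
We give a short proof, valid over every finite field, of Chen and Lin's theorem on the degree, weights and slopes of the L-function of the Birch--Bombieri sum. The sum differs by $1$ from a toric sum in three variables, whose slopes below $2$ can be read from a single $7\times7$ triangular matrix. Purity and complex conjugation then give the other slopes and the degree. The proof needs no non-degeneracy theory, Hodge numbers, decomposition theorems or computer calculation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Fix a prime $p$, a power $q=p^e$ and a nontrivial additive character $\psi:\F_p\to\C^*$. For $k\geq1$, write $\Tr_k$ for the trace from $\F_{q^k}$ to $\F_p$. Given $\vec a=(a_1,\ldots,a_6)\in(\F_q^*)^6$, we study the sum
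\begin{equation*}
S_k(\vec a)=\sum_{\substack{\frac{a_5}{x_1x_2}+\frac{a_6}{x_3x_4}=1\\ x_i\in\F_{q^k}^*}}\psi\left(\Tr_k(a_1x_1+a_2x_2+a_3x_3+a_4x_4)\right).
\end{equation*}

Birch and Bombieri \cite{BB} showed that this sum is $O(q^{3k/2})$ for large $p$. Their bound was applied to the ternary divisor function by Friedlander and Iwaniec \cite{FI} and by Heath-Brown \cite{HB}, and later to gaps between primes by Zhang \cite{Zh}. Katz \cite{Ka87} gave an explicit bound for a wider class of sums. Chen and Lin \cite{CL} then found the complex and $p$-adic absolute values of all the reciprocal roots of
\begin{equation*}
\LF(\vec a,T)=\exp\left(\sum_{k=1}^\infty S_k(\vec a)\frac{T^k}{k}\right).
\end{equation*}
Our purpose is to give a simpler proof of their theorem. Fix any embedding of $\overline\Q\subset\C$ into $\overline\Q_p$, and normalize by $\ord_qq=1$ and $|q|_p=q^{-1}$. The \emph{slope} of $\alpha$ is $\ord_q\alpha$.

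\begin{Th}[Chen and Lin \cite{CL}]\label{main}
For all $q$ and $\vec a$, the series $\LF(\vec a,T)$ is a polynomial of degree $8$, of the form
\begin{equation*}
\LF(\vec a,T)=(1-T)(1-qT)\prod_{i=1}^6(1-\alpha_iT),\qquad \alpha_i\in\overline\Q,\quad|\alpha_i|=q^{3/2}.
\end{equation*}
When the $\alpha_i$ are numbered by increasing slope,
\begin{equation*}
\left(|\alpha_1|_p,\ldots,|\alpha_6|_p\right)=\left(1,\,q^{-1},\,q^{-1},\,q^{-2},\,q^{-2},\,q^{-3}\right).
\end{equation*}
\end{Th}

\begin{Cor}\label{bound}
We have $|S_k(\vec a)|\leq6q^{3k/2}+q^k+1$ for every $q$, $k$ and $\vec a$.
\end{Cor}

The proof in \cite{CL} removes the constraint by adding a variable, which gives a non-degenerate Laurent polynomial in five variables. It enumerates faces and lattice points of the Newton polyhedron by computer. It then applies Adolphson and Sperber's theory \cite{AS}, an ordinariness criterion derived from Stickelberger's theorem, and Wan's facial and boundary decomposition theorems \cite{Wan}. The sequel \cite{LC} handles the combinatorics in closed form for a larger family, with the same tools.

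We solve the constraint instead. With $A=a_1a_2a_5$ and $B=a_3a_4a_6$, the number $S_k(\vec a)+1$ is the toric exponential sum of
\begin{equation}\label{deff}
f(x,y,z)=x+\frac Ax+y+\frac By+\frac{Az}{x}+\frac{B}{yz}.
\end{equation}
This polynomial is degenerate, since its restriction to one face is $(1+z)\left(\frac Ax+\frac B{yz}\right)$. So the theory of non-degenerate sums does not apply to it, but Dwork's trace formula does. After rescaling and reduction, the block of Dwork's matrix indexed by the origin and the six exponents of $f$ is triangular, and this determines the slopes below $2$. No further $p$-adic information is needed, because purity makes the slopes of the $\alpha_i$ symmetric about $3/2$. The degree then follows by counting slopes, so we compute no volume, Swan conductor or Euler characteristic.

For purity we use Deligne's theorem, on which \cite{CL} also depends, and the standard properties of the rank $2$ Kloosterman sheaf. This step follows known lines. The sum arises in \cite{FI} as a correlation of two Kloosterman sums, and Fouvry, Kowalski and Michel \cite{FKM} estimate it in that form. Chen and Lin indicate a route to the weights through Kloosterman sheaves of rank $3$. Our computation of the factor $(1-T)(1-qT)$ is of a familiar kind, and Ebadi \cite{Eb} carries it out for related sums. As for the $p$-adic step, the polynomial (\ref{deff}) is, in other coordinates, Givental's potential for the flag variety of $\mathrm{GL}_3$ \cite{Gi}. Reading slopes from leading minors of a Frobenius matrix is the method of Dwork, Sperber \cite{Sp} and Wan \cite{Wan}. Complex conjugation is used in \cite{CL} as well, to pass from slopes to weights. Our contribution is to apply Dwork's formula to the degenerate model (\ref{deff}) and to use conjugation in the opposite direction, which reduces the slopes and the degree to one triangular block.

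Section \ref{sec2} states the general results that we use. Section \ref{sec3} contains the proof of Theorem \ref{main}.

\section{Preliminaries}\label{sec2}
\subsection{Rationality and weights}
Choose a prime $\ell\neq p$ and identify $\overline\Q_\ell$ with $\C$. We write $\Frob$ for geometric Frobenius and $I_s$ for the inertia group at $s\in\PP^1$. A sheaf is \emph{totally wild} at $s$ if wild inertia at $s$ fixes no non-zero vector.

\begin{Th}[Grothendieck and Deligne]\label{deligne}
Let $\Sigma\subset\PP^1(\F_q)$, and let $\cG$ be a lisse $\overline\Q_\ell$-sheaf on $X=\PP^1\setminus\Sigma$ which is pure of weight $\omega$ and totally wild at some point of $\Sigma$. Then
\begin{equation*}
\exp\Bigg(\sum_{k=1}^\infty\frac{T^k}{k}\sum_{z\in X(\F_{q^k})}\tr(\Frob_z\mid\cG)\Bigg)=P(T)\prod_{s\in\Sigma}\det\left(1-T\Frob_s\mid\cG^{I_s}\right),
\end{equation*}
where $P$ is a polynomial whose reciprocal roots have absolute value $q^{(\omega+1)/2}$.
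\end{Th}

This is Grothendieck's trace formula \cite[Rapport]{SGA} for $j_*\cG$, where $j:X\to\PP^1$ is the inclusion. Total wildness gives $H^0=H^2=0$, and $H^1$ is pure of weight $\omega+1$ by \cite[Th\'eor\`eme 3.2.3]{De}.

For $t\in\F_{q^k}$, put $K_k(t)=\sum_{x\in\F_{q^k}^*}\psi(\Tr_k(x+t/x))$. In particular $K_k(0)=-1$.

\begin{Th}[{Deligne \cite[Sommes trig., \S7]{SGA}, Katz \cite[4.1.1 and 7.4.3]{Ka88}}]\label{kloos}
There is a lisse sheaf $\cK$ on $\mathbb G_m/\F_q$, of rank $2$ and pure of weight $1$, such that:
\begin{enumerate}[(i)]
\item $\tr(\Frob_t\mid\cK)=-K_k(t)$ for $t\in\F_{q^k}^*$, and $\det\cK=\overline\Q_\ell(-1)$;
\item $\cK$ is totally wild at $\infty$;
\item $I_0$ acts unipotently with a single Jordan block, and $\Frob_0$ acts trivially on $\cK^{I_0}$.
\end{enumerate}
\end{Th}

\subsection{Fredholm determinants and Newton polygons}\label{fredholm}
Let $\cO$ be the valuation ring of the completion of $\overline\Q_p$. Let $M_0,\ldots,M_{e-1}$ be square matrices over $\cO$ with a common countable index set. Assume that, for every $N$, all but finitely many of their columns are divisible by $p^N$. The Fredholm determinant of $\Phi=M_0\cdots M_{e-1}$ is
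\begin{equation}\label{fred}
D(T)=\det(1-T\Phi)=\exp\left(-\sum_{k=1}^\infty\tr(\Phi^k)\frac{T^k}{k}\right)=\sum_{m=0}^\infty(-1)^md_mT^m.
\end{equation}
By the Cauchy--Binet formula,
\begin{equation}\label{binet}
d_m=\sum_{J_0,\ldots,J_{e-1}}\ \prod_{h=0}^{e-1}\det M_h[J_h,J_{h+1}],\qquad J_e=J_0.
\end{equation}
Here the $J_h$ run over sets of $m$ indices, and $M[J,J']$ is the submatrix with rows in $J$ and columns in $J'$. Both identities follow from the case of finite matrices by truncating and passing to the limit.

If $D$ is entire, the number of its reciprocal zeros of slope $\sigma$ is the horizontal length of the side of slope $\sigma$ of its Newton polygon, the lower convex hull of the points $(m,\ord_qd_m)$. See \cite[Chapter IV]{Ko}.

\subsection{Dwork's trace formula}
Let $E(t)=\exp\left(\sum_{i\geq0}t^{p^i}/p^i\right)=\sum_{m\geq0}\lambda_mt^m$ be the Artin--Hasse series. Its coefficients lie in $\Z_p$, and $\lambda_m=1/m!$ for $m<p$. We write $\hat t$ for the Teichm\"uller lift of $t$.

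\begin{Lemma}[{Dwork \cite[\S4]{Dw}}]\label{split}
There is a $\pi\in\cO$ with $\ord_p\pi=1/(p-1)$ such that
\begin{equation*}
\psi(\Tr_kt)=\prod_{h=0}^{ek-1}E\big(\pi\hat t^{\,p^h}\big)\qquad\text{for all }k\geq1\text{ and }t\in\F_{q^k}.
\end{equation*}
\end{Lemma}

Let $f=\sum_jc_jx^{V_j}$ be any Laurent polynomial in $n$ variables over $\F_q$, and let $S_k^*(f)$ be the sum of $\psi(\Tr_kf(x))$ over $x\in(\F_{q^k}^*)^n$. For $h\geq0$ and $r\in\Z^n$, the coefficient of $x^r$ in $\prod_jE(\pi\hat c_j^{\,p^h}x^{V_j})$ is
\begin{equation}\label{coef}
F_h(r)=\sum_{\sum u_jV_j=r}\pi^{|u|}\prod_j\lambda_{u_j}\hat c_j^{\,p^hu_j},
\end{equation}
where $u_j\in\Z_{\geq0}$ and $|u|=\sum u_j$. Note that $F_{h+e}=F_h$, and that $F_h(r)\to0$ as $r\to\infty$. We recall the proof of Dwork's formula to show that it requires no hypothesis on $f$.

\begin{Prop}\label{trace}
With $d=ek$ and $r_d=r_0$, we have
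\begin{equation*}
S_k^*(f)=(q^k-1)^n\sum_{r_0,\ldots,r_{d-1}\in\Z^n}\ \prod_{h=0}^{d-1}F_h(pr_{h+1}-r_h).
\end{equation*}
\end{Prop}
\begin{proof}
Lemma \ref{split}, applied to each term of $f$, gives $\psi(\Tr_kf(x))=\prod_{h<d}\sum_mF_h(m)\hat x^{p^hm}$. Summing over $x$ leaves $(q^k-1)^n\sum\prod_hF_h(m_h)$, taken over the tuples $(m_h)$ such that $\sum_hp^hm_h=(p^d-1)r_0$ for some $r_0\in\Z^n$. The substitution $m_h=pr_{h+1}-r_h$ parametrizes these tuples bijectively, with inverse $r_h=p^{d-h}r_0-\sum_{i=h}^{d-1}p^{i-h}m_i$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec3}
In the sum $S_k(\vec a)$, put $x=a_1x_1$ and $y=a_3x_3$, and solve the constraint by
\begin{equation*}
\frac{a_5}{x_1x_2}=\frac1{1+z},\qquad\frac{a_6}{x_3x_4}=\frac z{1+z},\qquad z\in\F_{q^k}\setminus\{0,-1\}.
\end{equation*}
Then $a_2x_2=A(1+z)/x$ and $a_4x_4=B(1+1/z)/y$, so
\begin{equation}\label{corr}
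S_k(\vec a)=\sum_{z\neq0,-1}K_k\big(A(1+z)\big)\,K_k\big(B(1+1/z)\big).
\end{equation}
The omitted value $z=-1$ would contribute $K_k(0)^2=1$. Hence, for $f$ as in (\ref{deff}),
\begin{equation}\label{toric}
S_k(\vec a)=S_k^*(f)-1.
\end{equation}
We use (\ref{toric}) for the slopes and (\ref{corr}) for the weights.

\subsection{Slopes of $\LF(\vec a,T)$}
The exponents of $f$ are
\begin{equation*}
V_1=-V_2=(1,0,0),\quad V_3=-V_4=(0,1,0),\quad V_5=(-1,0,1),\quad V_6=(0,-1,-1).
\end{equation*}
For $r\in\Z^3$, let $w(r)$ be the least number of terms needed to write $r$ as a sum of these vectors, with repetition allowed. Each value of $w$ is taken finitely often. We have $w(0)=0$, $w(V_j)=1$, and $w\geq2$ outside $\Lambda=\{0,V_1,\ldots,V_6\}$.

\begin{Lemma}\label{length}
Let $n$ be a positive integer.
\begin{enumerate}[(i)]
\item $w(nr)=nw(r)$ for all $r\in\Z^3$.
\item If a sum of $n$ of the vectors $V_i$ equals $nV_j$, then every term is $V_j$.
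\end{enumerate}
\end{Lemma}
\begin{proof}
Since $V_5+V_6=V_2+V_4$, some shortest expression for $r=(r_1,r_2,r_3)$ omits $V_5$ or $V_6$. The multiplicities of these two vectors are then determined by $r_3$, and
\begin{equation*}
w(r)=\begin{cases}|r_1+r_3|+|r_2|+|r_3|&\text{if }r_3\geq0,\\ |r_1|+|r_2-r_3|+|r_3|&\text{if }r_3\leq0.\end{cases}
\end{equation*}
This gives (i). All the $V_i$ have length $1$ for the Euclidean norm defined by
\begin{equation*}
\|r\|^2=(r_1+r_3/2)^2+(r_2-r_3/2)^2+r_3^2/2,
\end{equation*}
so (ii) is the equality case of the triangle inequality.
\end{proof}

Define matrices $U_h$ and $M_h$, indexed by $r,s\in\Z^3$, by
\begin{equation*}
U_h(r,s)=\pi^{w(r)-pw(s)}F_h(ps-r),\qquad M_h(r,s)=\pi^{(p-1)w(s)}U_h(r,s).
\end{equation*}

\begin{Lemma}\label{triangular}
The entries of $U_h$ lie in $\cO$. Modulo $\pi$, the block $U_h[\Lambda,\Lambda]$ is upper triangular with units on the diagonal.
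\end{Lemma}
\begin{proof}
By (\ref{coef}), the terms of $U_h(r,s)$ correspond to the solutions of $r+\sum u_lV_l=ps$, and each carries the factor $\pi^{w(r)+|u|-pw(s)}$. The exponent is non-negative, because $w(r)+|u|\geq w(ps)=pw(s)$.

Only terms with exponent $0$ survive modulo $\pi$. If $s=0$, this forces $r=0$ and $u=0$, so the first column reduces to $(1,0,\ldots,0)^{t}$. If $r=V_i$ and $s=V_j$, a surviving term expresses $pV_j$ as a sum of $p$ of the six vectors, one of which is $V_i$. By Lemma \ref{length}(ii), all of them are $V_j$. So $U_h(V_i,V_j)\equiv0$ for $i\neq j$, and $U_h(V_j,V_j)$ is congruent to the unit $\hat c_j^{\,p^h(p-1)}/(p-1)!$.
\end{proof}

Column $s$ of $M_h$ is therefore divisible by $p^{w(s)}$, and subsection \ref{fredholm} applies. Let $D(T)$ be the Fredholm determinant of $\Phi=M_0\cdots M_{e-1}$.

\begin{Prop}\label{newton}
The series $D(T)$ is entire. It has one reciprocal zero of slope $0$ and six of slope $1$, and all the others have slope at least $2$.
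\end{Prop}
\begin{proof}
Let $\mu_m$ be the minimum of $\sum_{s\in J}w(s)$ over sets $J$ of $m$ lattice points. Each term of (\ref{binet}) is divisible by $p^{e\mu_m}$, so $\ord_qd_m\geq\mu_m$. Since $\mu_m/m\to\infty$, the series is entire. Moreover,
\begin{equation*}
\mu_m=m-1\quad(1\leq m\leq7),\qquad\mu_m\geq6+2(m-7)\quad(m\geq7).
\end{equation*}
For $m=1$ and $m=7$ the minimum is attained by a single set $J$, namely $\{0\}$ and $\Lambda$ respectively. By Lemma \ref{triangular}, the term of (\ref{binet}) in which every $J_h$ equals $J$ is a unit times $q^{\mu_m}$. All other terms are divisible by $pq^{\mu_m}$. Thus $\ord_qd_1=0$ and $\ord_qd_7=6$. The Newton polygon begins with the vertices $(0,0)$, $(1,0)$, $(7,6)$, and its later slopes are at least $2$.
\end{proof}

\begin{Cor}\label{low}
The series $\LF(\vec a,T)$ is a quotient of $p$-adic entire series. Let $\nu(\sigma)$ be the number of its reciprocal zeros of slope $\sigma$ minus the number of its reciprocal poles of slope $\sigma$. Then $\nu(0)=2$, $\nu(1)=3$, and $\nu(\sigma)=0$ for every other $\sigma<2$.
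\end{Cor}
\begin{proof}
We have $M_h(r,s)=\pi^{w(r)-w(s)}F_h(ps-r)$, and the powers of $\pi$ cancel around any cycle of indices. So Proposition \ref{trace} reads $S_k^*(f)=(q^k-1)^3\tr(\Phi^k)$. By (\ref{toric}) and (\ref{fred}),
\begin{equation*}
\LF(\vec a,T)=(1-T)\,\frac{D(T)\,D(q^2T)^3}{D(qT)^3\,D(q^3T)}.
\end{equation*}
Below slope $2$, the numerator, including $1-T$, has two reciprocal zeros of slope $0$ and six of slope $1$. The denominator has three, all of slope $1$.
\end{proof}

\subsection{Weights of $\LF(\vec a,T)$}
We next split off the two trivial factors. The degree of what remains is not needed at this stage.

\begin{Prop}\label{pure}
We have $\LF(\vec a,T)=(1-T)(1-qT)P(T)$, where $P$ is a polynomial whose reciprocal roots have absolute value $q^{3/2}$.
\end{Prop}
\begin{proof}
The automorphisms $\phi_1(z)=A(1+z)$ and $\phi_2(z)=B(1+1/z)$ of $\PP^1$ send $(-1,0,\infty)$ to $(0,A,\infty)$ and $(0,\infty,B)$ respectively. The sheaf $\cG=\phi_1^*\cK\otimes\phi_2^*\cK$ is lisse and pure of weight $2$ outside $\Sigma=\{-1,0,\infty\}$. By (\ref{corr}), its L-function is $\LF(\vec a,T)$. At each of $0$ and $\infty$, one factor is totally wild and the other is unramified. Hence $\cG$ is totally wild at both points and has no inertia invariants there. By Theorem \ref{deligne}, it remains to show that the eigenvalues of Frobenius on $\cG^{I_{-1}}$ are $1$ and $q$.

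By Theorem \ref{kloos}(iii), an element $\gamma\in I_{-1}$ acts on $\phi_i^*\cK$ as $\exp(t_\ell(\gamma)N_i)$, where $t_\ell:I_{-1}\to\Z_\ell$ is the tame character and $N_i\neq0$ is nilpotent. Choose a basis $\xi_i,\eta_i$ with $N_i\eta_i=\xi_i$ and $N_i\xi_i=0$. A lift of Frobenius fixes $\xi_i$ and has determinant $q$, so it sends $\eta_i$ to $q\eta_i$ plus a multiple of $\xi_i$. The space $\cG^{I_{-1}}$ is the kernel of $N_1\otimes1+1\otimes N_2$, which has the basis
\begin{equation*}
\xi_1\otimes\xi_2,\qquad\xi_1\otimes\eta_2-\eta_1\otimes\xi_2.
\end{equation*}
In this basis Frobenius is triangular, with diagonal entries $1$ and $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{bound}]
The substitution $x_i\mapsto-x_i$ $(1\leq i\leq4)$ shows that the algebraic numbers $S_k(\vec a)$ are real. So the polynomial $P$ of Proposition \ref{pure} has real algebraic coefficients. Its reciprocal roots are algebraic, and they are permuted, with multiplicities, by $\alpha\mapsto\overline\alpha=q^3/\alpha$. The multiset of their slopes is therefore stable under $\sigma\mapsto3-\sigma$.

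Remove the factors $1-T$ and $1-qT$ from the count in Corollary \ref{low}. The slopes of $P$ that are less than $2$ are then exactly $0,1,1$. By symmetry, those greater than $1$ are exactly $2,2,3$. Every slope is less than $2$ or greater than $1$, so $P$ has degree $6$ and slopes $0,1,1,2,2,3$. This proves the theorem. The corollary follows from $S_k(\vec a)=-1-q^k-\sum_{i=1}^6\alpha_i^k$.
\end{proof}

\end{document}
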